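\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\newcommand{\mo}{\triangleleft}
\newcommand{\MO}{{\triangleleft}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}

\title[The possible Mitchell orders]{The possible Mitchell orders and their consistency strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the consistency strength of the statement that every well-founded partial order is the Mitchell order on the normal measures of some cardinal. It is that of measurable cardinals of arbitrarily high Mitchell rank. The reason is that an order of size at most $\kappa$ can be realized at $\kappa$, over a model of GCH with linear Mitchell order, as soon as its rank is at most $o(\kappa)$. We also determine all possible Mitchell orders at a cardinal $\kappa$ with $2^\kappa=\kappa^+$. Starting from $o(\kappa)=\kappa^{++}$, which is optimal, we realize any well-founded order in which each element has at most $\kappa^+$ predecessors.
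\end{abstract}

\maketitle

\section{Introduction}

A normal measure $U$ on a cardinal $\kappa$ gives rise to an elementary embedding $j_U\colon V\to M_U$, where $M_U$ is the transitive collapse of $\Ult(V,U)$. Every subset of $\kappa$ belongs to $M_U$, while $U$ itself does not. Asking which other measures survive the passage to $M_U$ leads to the following relation, due to Mitchell \cite{Mit74}.

\begin{definition}
For normal measures $U$ and $W$, put $U\mo W$ if $U\in M_W$. The set of all normal measures on $\kappa$, equipped with $\mo$, is denoted by $\MO(\kappa)$. Its rank is denoted by $o(\kappa)$.
\end{definition}

Throughout, \emph{order} means strict partial order. Mitchell proved that $\MO(\kappa)$ is a well-founded order, and in his inner models it is linear \cite{Mit74,Mit83}. The work of Steel \cite{St93} and Neeman \cite{Ne04} locates the failure of well-foundedness for extenders at the rank-to-rank level. Accordingly, Ben-Neria and M\"uller \cite{BNM} split the problem of describing the possible structure of $\mo$ into (i) a well-founded and (ii) an ill-founded part. They begin the study of (ii), and they record a basic point about (i) as unresolved: the consistency strength of the statement that every well-founded order is of the form $\MO(\kappa)$. The present paper concerns (i).

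Baldwin \cite{Bal85} realized pre-well-orders as $\MO(\kappa)$. Cummings \cite{Cum93} and Witzany \cite{Wit96} constructed models in which many orders embed into $\MO(\kappa)$. Friedman and Magidor \cite{FM09} showed from one measurable cardinal that the number of normal measures can be any nonzero cardinal up to $\kappa^{++}$; see \cite{Kap,AKP} for recent developments. The strongest results on the isomorphism type are due to Ben-Neria, and apply to orders $S$ of size at most $\kappa$. In \cite{BN16} he realizes the \emph{tame} orders from less than $o(\kappa)=\kappa^+$. The simplest order which is not tame is $R_{2,2}$, the disjoint union of two chains of length two. In \cite{BN15} he realizes an arbitrary well-founded $S$ of size at most $\kappa$, using extenders on $\kappa$ which are strong past $|S|$ many measurable cardinals.

We show that extenders are not needed, and we remove the restriction on the size of $S$. Our first theorem settles the point raised in \cite{BNM}.

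\begin{theorem}\label{thm:global}
The following statements are equiconsistent over ZFC.
\begin{enumerate}
\item For every ordinal $\rho$ there is a cardinal $\kappa$ with $o(\kappa)\geq\rho$.
\item Every well-founded order is isomorphic to $\MO(\kappa)$ for some $\kappa$.
\end{enumerate}
The same is true if GCH is added to \textup{(2)}.
\end{theorem}

The second theorem deals with a single cardinal. Following Habi\v{c} and Honz\'ik \cite{HH}, say that $\kappa$ has the \emph{local capturing property} if every subset of $\kappa^+$ belongs to $M_U$ for some normal measure $U$ on $\kappa$.

\begin{theorem}\label{thm:local}
Assume GCH, and let $\kappa$ be a measurable cardinal such that $\MO(\kappa)$ is linear. There is a generic extension $V[G]$, preserving cofinalities and GCH, with the following property. Let $S\in V[G]$ be a well-founded order, and suppose that either
\begin{enumerate}[\upshape(a)]
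\item each element of $S$ has at most $\kappa$ predecessors, and $\rank(S)\leq o^V(\kappa)$, or
\item each element of $S$ has at most $\kappa^+$ predecessors, and $\kappa$ has the local capturing property in $V$.
\end{enumerate}
Then $\MO(\kappa)\cong S$ in a generic extension of $V[G]$ which preserves cofinalities and adds no $\kappa$-sequences. If $|S|\leq\kappa^{++}$, this extension satisfies GCH.
\end{theorem}

GCH and linearity hold in Mitchell's models. Since $\MO(\kappa)\cong S$ implies $o(\kappa)=\rank(S)$, the large cardinal hypothesis in (a) is optimal. In particular, for each finite order $S$, the existence of a cardinal with $\MO(\kappa)\cong S$ is equiconsistent with the existence of one with $o(\kappa)=\rank(S)$. For $R_{2,2}$ this is $o(\kappa)=2$. Taking $S$ to be an antichain, we also see from one measurable cardinal that the number of normal measures on $\kappa$ can be any cardinal at all, for instance $\kappa^{+\omega}$, while $2^\kappa=\kappa^+$.

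Part (b) is a classification. If $2^\kappa=\kappa^+$, then $\MO(\kappa)$ is a well-founded order in which each element has at most $\kappa^+$ predecessors, and under GCH it has size at most $\kappa^{++}$. By (b) there is no further restriction. The hypotheses of (b) hold in Mitchell's model for $o(\kappa)=\kappa^{++}$, and our last theorem shows that this much is needed, even for orders of finite rank.

\begin{theorem}\label{thm:lower}
Suppose that no inner model has a cardinal $\mu$ with $o(\mu)=\mu^{++}$. Then for every infinite cardinal $\kappa$ there is an order of rank $4$ and size at most $\kappa^+$ which is not isomorphic to $\MO(\kappa)$ in any set generic extension.
\end{theorem}

We take from Friedman and Magidor \cite{FM09} the nonstationary support iteration, together with the strategy of controlling the lifts of a measure by limiting the generics available at stage $\kappa$. The main new ingredient is a forcing after which the available generics are indexed exactly by $S$, and one computes another exactly as $S$ prescribes. It eliminates unwanted generics by a diamond argument, in the tradition of Jensen's constructions of rigid Suslin trees (see \cite{FH09}). The diamond sequence is added by the iteration itself, much as Sacks forcing adds $\diamondsuit$ over a model of CH \cite{CL89}. As in Kaplan's \cite{Kap}, we identify the measures of the extension with the help of Hamkins' gap forcing theorem, so that core model theory is needed only for Theorem \ref{thm:lower}.

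\section{Basic definitions and observations}\label{sec:basic}

We write $q\leq p$ when $q$ is the stronger condition. A forcing is \emph{$\nu$-closed} if decreasing sequences of length less than $\nu$ have lower bounds. For inaccessible $\nu$, let $E_\nu=\{\delta<\nu^+\mid\cf(\delta)=\nu\}$. A \emph{$\nu$-model} is an elementary submodel $N$ of a sufficiently large $H(\theta)$ such that $|N|=\nu$, $\nu+1\subseteq N$ and ${}^{<\nu}N\subseteq N$. For such $N$ we have $V_\nu\subseteq N$, and $\delta_N=N\cap\nu^+$ belongs to $E_\nu$. A \emph{diamond sequence at $\nu$} is a sequence $(d_\delta\mid\delta\in E_\nu)$ with $d_\delta\subseteq\delta^{<\omega}$ such that, for each $A\subseteq(\nu^+)^{<\omega}$, we have $A\cap\delta^{<\omega}=d_\delta$ for stationarily many $\delta$.

The following standard facts hold because $M_W$ is closed under $\kappa$-sequences, and its elements of rank below $j_W(\kappa)$ are represented by functions from $\kappa$ to $V_\kappa$.

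\begin{fact}\label{fact}
Let $U,W$ be normal measures on $\kappa$.
\begin{enumerate}
\item $M_W$ contains $H(\kappa^+)$ and at most $2^\kappa$ of its subsets.
\item If $U\mo W$, then the map $f\mapsto[f]_U$ on functions $f\colon\kappa\to V_\kappa$ belongs to $M_W$. So does every element of $M_U$ of rank below $j_U(\kappa)$.
\item $\MO(\kappa)^{M_W}$ is the restriction of $\MO(\kappa)$ to the predecessors of $W$. Thus $o(\kappa)^{M_W}$ is the rank of $W$.
\end{enumerate}
\end{fact}

When $\MO(\kappa)$ is linear, we list it increasingly as $(U_\alpha\mid\alpha<o(\kappa))$ and write $j_\alpha\colon V\to M_\alpha$ for the ultrapower by $U_\alpha$. We use two results from the literature.

\begin{theorem}[Mitchell \cite{Mit74,Mit83}]\label{thm:mitchell}
There is an inner model $L[\mathcal U]$ of GCH, with a definable well-ordering, in which for every $\kappa$ the order $\MO(\kappa)$ is linear, of type $\min\bigl(o^V(\kappa),(\kappa^{++})^{L[\mathcal U]}\bigr)$.
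\end{theorem}

If $\kappa$ is the largest measurable cardinal of such a model and $o(\kappa)=\kappa^{++}$ there, then the model satisfies the local capturing property at $\kappa$ \cite[Section 2]{HH}.

\begin{theorem}[Hamkins \cite{Ham01}]\label{thm:gap}
Let $V'$ be obtained from $V$ by adding a Cohen real and then forcing with an $\omega_2$-closed poset. Let $W$ be a normal measure in $V'$, and let $N=\bigcup_{x\in V}j_W(x)$ be the target of $j_W\res V$. Then $N\subseteq V$ and $W\cap V\in V$.
\end{theorem}

Assume GCH for the rest of this section.

\begin{definition}\label{def:suitable}
An iteration $(\PP_\alpha,\dot\QQ_\alpha)$ is \emph{suitable} if the following hold.
\begin{enumerate}
\item $\QQ_0$ adds a Cohen real. All other nontrivial stages are inaccessible.
\item If $\beta$ is inaccessible but not Mahlo, $\QQ_\beta$ is the atomic forcing which selects an element of the ground model's $V_\beta$. We call this element $G(\beta)$.
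\item If $\beta$ is Mahlo, $\dot\QQ_\beta$ is forced to be $\beta$-closed and of hereditary size at most $\beta^{++}$.
\item A condition $p\in\PP_\alpha$ is a partial function on the nontrivial stages below $\alpha$ such that $\dom(p)\cap\beta$ is nonstationary in $\beta$ for every inaccessible $\beta\leq\alpha$. Each $p(\beta)$ is a $\PP_\beta$-name in $H(\beta^{+3})$ for an element of $\dot\QQ_\beta$.
\end{enumerate}
The ordering is the usual one, with missing coordinates read as trivial. We write $G_\alpha$ for the generic filter on $\PP_\alpha$.
\end{definition}

Thus $\PP_{\eta+1}\in V_\beta$ for every inaccessible $\beta>\eta$. If $\lambda$ is inaccessible or a limit of inaccessibles, then $\PP_\lambda\subseteq V_{\lambda+1}$, so $|\PP_\lambda|\leq\lambda^+$.

Let $p^{>\eta}$ be the part of $p$ above $\eta$. Write $q\leq_\eta p$ if $q\leq p$ and $q\res(\eta+1)=p\res(\eta+1)$. A condition $q$ \emph{reduces} a dense open set $D$ \emph{to $\eta$} if the set of $r\in\PP_{\eta+1}$ with $r\cup q^{>\eta}\in D$ is dense below $q\res(\eta+1)$. This property is inherited by extensions of $q$.

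\begin{lemma}\label{lem:tail}
Let $\PP_\alpha$ be suitable and $\eta<\alpha$. Let $\tau$ be smaller than every inaccessible above $\eta$.
\begin{enumerate}
\item For all $p\in\PP_\alpha$ and dense open $D\subseteq\PP_\alpha$, some $q\leq_\eta p$ reduces $D$ to $\eta$.
\item Every $\leq_\eta$-decreasing sequence of length $\tau$ has a $\leq_\eta$-lower bound.
\item In $V[G_{\eta+1}]$, decreasing sequences of length $\tau$ in $\PP_\alpha/G_{\eta+1}$ have lower bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a maximal antichain $A$ below $p\res(\eta+1)$ and, for $r\in A$, conditions $q_r\leq p$ in $D$ with $q_r\res(\eta+1)=r$. Let $q$ agree with $p$ up to $\eta$. For $\beta>\eta$ in the domain of some $q_r$, let $q(\beta)$ be a name which each $r\in A$ forces to equal $q_r(\beta)$. Since $|A|$ is below every inaccessible above $\eta$, this defines a condition, and it is as required. For (2), take the union of the domains and choose names for lower bounds at the coordinates above $\eta$. For (3), mixing as in (1) converts a name for a decreasing sequence in the quotient into a $\leq_\eta$-decreasing sequence in $V$, and (2) applies.
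\end{proof}

Next comes the fusion argument of \cite{FM09}, in a form which keeps some additional coordinates free. Its hypothesis on $z$ is always satisfied by the identity.

\begin{lemma}\label{lem:fusion}
Let $\nu$ be inaccessible and let $N$ be a $\nu$-model containing the suitable iteration $\PP_\nu$. Let $p\in\PP_\nu\cap N$, and for $\xi<\nu$ let $D_\xi\in N$ be dense open in $\PP_\nu$. Let $z\colon\nu\to\nu$ be such that $z(\eta)\geq\eta$ for all $\eta$, and $z^{-1}[\dom(r)]$ is nonstationary for all $r\in\PP_\nu\cap N$. Then there are $q\leq p$, conditions $p_\xi\in N$ with $q\leq p_\xi$, and an increasing continuous sequence $(\eta_\xi\mid\xi<\nu)$ in $\nu$ such that for every $\xi<\nu$,
\begin{enumerate}
\item $z(\eta_\xi)<\eta_{\xi+1}$ and $z(\eta_\xi)\notin\dom(q)$, and
\item $p_{\xi+1}$ reduces $D_\xi$ to $z(\eta_\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain that $\eta_\xi,z(\eta_\xi)\notin\dom(p_\xi)$, and that $p_\xi\leq_{z(\eta_\zeta)}p_\zeta$ for $\zeta<\xi$. Once $p_\xi\in N$ is defined, fix a club $C_\xi\subseteq\nu$ disjoint from $\dom(p_\xi)\cup z^{-1}[\dom(p_\xi)]$. Start with $p_0=p$ and $\eta_0\in C_0$. Given $p_\xi$ and $\eta_\xi$, use Lemma \ref{lem:tail}(1) in $N$ to find $p_{\xi+1}\leq_{z(\eta_\xi)}p_\xi$ as in (2). Then pick $\eta_{\xi+1}>z(\eta_\xi)$ in $\bigcap_{\zeta\leq\xi+1}C_\zeta$.

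At a limit $\xi<\nu$, the ordinal $\eta_\xi=\sup_{\zeta<\xi}\eta_\zeta$ belongs to every earlier $C_\zeta$. Below $\eta_\xi$ the earlier conditions stabilize, and we let $p_\xi$ be their limit. At each $\beta>\eta_\xi$ in an earlier domain, let $p_\xi(\beta)$ name a lower bound, which is possible as $\xi\leq\eta_\xi<\beta$. Neither $\eta_\xi$ nor $z(\eta_\xi)$ is in the resulting domain. If $\eta_\xi$ is inaccessible, the support requirement there is witnessed by the club $\{\eta_\zeta\mid\zeta<\xi\}$. At a larger inaccessible $\beta$ it holds because we took a union of fewer than $\beta$ nonstationary sets. Since $N$ contains $(p_\zeta,\eta_\zeta\mid\zeta<\xi)$, we may choose $p_\xi\in N$. The same limit construction at $\xi=\nu$, performed outside $N$, gives $q$.
\end{proof}

We record two consequences. First, let $z$ be the identity and consider the $\xi$ with $\eta_\xi=\xi$. We see that for any sequence $(D_\xi\mid\xi<\nu)$ of dense open sets,
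\begin{equation}\label{eq:club}
\text{densely many $q\in\PP_\nu$ reduce $D_\xi$ to $\xi$ for club many $\xi<\nu$.}
\end{equation}
Second, suppose that the $D_\xi$ list all dense open sets in $N$. Then $q$ is \emph{$N$-generic}, that is, it forces $G_\nu\cap D\cap N\neq\emptyset$ for each of them. Indeed, the conditions $r\cup p_{\xi+1}^{>z(\eta_\xi)}$ with $r\in\PP_{z(\eta_\xi)+1}$ all belong to $N$. If $\dot A\in N$ names a subset of $((\nu^+)^V)^{<\omega}$, then an $N$-generic condition forces $\dot A\cap\delta_N^{<\omega}$ to be the value of the name
\[
\sigma(\dot A,N)=\{(\check u,r)\mid u\in\delta_N^{<\omega},\ r\in\PP_\nu\cap N,\ r\Vdash\check u\in\dot A\}\in H(\nu^+).
\]

\begin{lemma}\label{lem:small}
Let $\nu$ be inaccessible and $\PP_\nu$ suitable. In $V[G_\nu]$, the cardinal $\nu$ is inaccessible, every set of ordinals of size $\nu$ is covered by a ground model set of size $\nu$, and every subset of $\nu$ has a name in $H(\nu^+)^V$. In particular, $\nu^+$ and $E_\nu$ are unchanged, and $2^\nu=\nu^+$.
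\end{lemma}

\begin{proof}
By Lemma \ref{lem:tail}(3), a sequence of ordinals of length $\eta<\nu$ lies in $V[G_{\eta+1}]$, an extension by a forcing of size less than $\nu$. So $\nu$ stays inaccessible. An $N$-generic condition forces the range of any $\nu$-sequence of ordinals named in $N$ to be contained in $N$. This gives covering, and the names $\sigma(\dot A,N)$ give the rest.
\end{proof}

Now let $\nu$ be Mahlo, and let $w\colon\nu^+\to H(\nu^+)$ be a bijection in $V$. For $\delta\in E_\nu$, let $C_\delta$ be the $w$-least club in $\nu$ which has bounded intersection with $\dom(r)$ for every $r\in\PP_\nu\cap w[\delta]$. A diagonal intersection shows that there is one. Let $z_\delta(\eta)$ be the least non-Mahlo inaccessible in $C_\delta$ above $\eta$. This exists, since the least inaccessible limit point of $C_\delta$ above $\eta$ is not Mahlo.

In $V[G_\nu]$ define $d(w,G_\nu)=(d_\delta\mid\delta\in E_\nu)$ as follows. Suppose that there are a set $y\subseteq\nu$ and a club $C\subseteq\nu$, both in $V$, with
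\[
G(z_\delta(\eta))=y\cap\eta\quad\text{for all }\eta\in C.
\]
Then $y$ is unique. If $y$ codes a $\PP_\nu$-name $\sigma$, under the usual coding of $H(\nu^+)$ by subsets of $\nu$, let $d_\delta=\sigma^{G_\nu}\cap\delta^{<\omega}$. In all other cases let $d_\delta=\emptyset$. Note that this definition refers only to $H(\nu^+)^V$, $w$, $\PP_\nu$ and $G_\nu$.

\begin{lemma}\label{lem:diamond}
$d(w,G_\nu)$ is a diamond sequence at $\nu$ in $V[G_\nu]$.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot A\subseteq(\nu^+)^{<\omega}$ and that $\dot C\subseteq\nu^+$ is club. Take a $\nu$-model $N$ containing $w,\PP_\nu,p,\dot A,\dot C$, and let $\delta=\delta_N$. Then $N\cap H(\nu^+)=w[\delta]$, so $z_\delta^{-1}[\dom(r)]$ is bounded for every $r\in\PP_\nu\cap N$. Lemma \ref{lem:fusion} with $z=z_\delta$ yields an $N$-generic $q\leq p$ and a sequence $(\eta_\xi\mid\xi<\nu)$.

Let $y\subseteq\nu$ code $\sigma(\dot A,N)$. The coordinates $z_\delta(\eta_\xi)$ are distinct and lie outside $\dom(q)$. They form a set which is nonstationary in every inaccessible, since $z_\delta(\eta_\xi)\mapsto\eta_\xi$ is regressive and injective. We may therefore extend $q$ by selecting $y\cap\eta_\xi$ at $z_\delta(\eta_\xi)$ for every $\xi$. The resulting condition forces $\delta\in\dot C$ and $\dot d_\delta=\dot A\cap\delta^{<\omega}$.
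\end{proof}

\section{Adding a prescribed family of generics}\label{sec:paths}

In this section $\nu$ is inaccessible, $2^\nu=\nu^+$, and $d$ is a fixed diamond sequence at $\nu$. We define a class of subsets of $(\nu^+)^{<\omega}$ called paths. The ground model contains none, and we show how to add a prescribed family of them without adding any others.

We first convert $d$ into a sequence which guesses the values of names. A \emph{run} at $\delta\in E_\nu$ is a function $e\colon\nu\to\delta$ such that
\begin{itemize}
\item $(0,e(\zeta),e(\xi))\in d_\delta$ whenever $\xi\leq\zeta<\nu$, and
\item for every $c<\delta$ there is $\xi<\nu$ with $(1,c,e(\xi))\in d_\delta$.
\end{itemize}
The graph of a run, viewed as a subset of $\delta^{<\omega}$, equals $d_\varepsilon$ for some $\varepsilon$. If there is a run at $\delta$, take the one for which $\varepsilon$ can be chosen least, and put
\[
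d^*_\delta=\{u\mid (2,e(\xi)){}^\frown u\in d_\delta\text{ for some }\xi<\nu\}.
\]
If there is no run, put $d^*_\delta=\emptyset$. Models with the same $H(\nu^+)$ compute the same $d^*$ from $d$.

\begin{lemma}\label{lem:guess}
Let $\QQ$ be $\nu$-closed, let $p\in\QQ$, let $\dot B$ name a subset of $((\nu^+)^V)^{<\omega}$, and let $x$ be a set. There are a $\nu$-model $N$ containing $\QQ,p,\dot B,x$ and a decreasing sequence $(p_\xi\mid\xi<\nu)$ in $\QQ\cap N$ below $p$ which meets every dense open subset of $\QQ$ in $N$, such that for $\delta=\delta_N$,
\[
d^*_\delta=\{u\in\delta^{<\omega}\mid p_\xi\Vdash\check u\in\dot B\text{ for some }\xi<\nu\}.
\]
\end{lemma}

\begin{proof}
Take a continuous elementary chain $(N_\eta\mid\eta<\nu^+)$ of models containing the given objects, where each $N_{\eta+1}$ is a $\nu$-model containing $\eta$. Let $\pi$ be a bijection from $\nu^+$ onto the union. Let $A\subseteq(\nu^+)^{<\omega}$ consist of
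\begin{itemize}
\item all $(0,a,b)$ such that $\pi(a)\leq\pi(b)\leq p$ in $\QQ$,
\item all $(1,c,a)$ such that $\pi(a)\in\pi(c)$ or $\pi(c)$ is not a dense open subset of $\QQ$, and
\item all $(2,a){}^\frown u$ such that $\pi(a)\in\QQ$ and $\pi(a)\Vdash\check u\in\dot B$.
\end{itemize}
Choose $\delta\in E_\nu$ with $\pi[\delta]=N_\delta$, $N_\delta\cap\nu^+=\delta$ and $A\cap\delta^{<\omega}=d_\delta$. As $\cf(\delta)=\nu$, the model $N=N_\delta$ is a $\nu$-model. By the closure of $\QQ$ and of $N$, some decreasing $\nu$-sequence in $\QQ\cap N$ below $p$ meets all dense open sets in $N$. Thus there is a run at $\delta$. Let $e$ be the run used to define $d^*_\delta$, and put $p_\xi=\pi(e(\xi))$.
\end{proof}

\begin{definition}
For $B\subseteq(\nu^+)^{<\omega}$, let $\row(B)=\{j\mid(0,0,j)\in B\}$. Say that $B$ is \emph{caught} at $\delta\in E_\nu$ if $B\cap\delta^{<\omega}=d^*_\delta$ and $\row(B)\cap\delta$ is unbounded in $\delta$. Call $B$ a \emph{path} if $\row(B)$ is unbounded in $\nu^+$ and $B$ is caught nowhere.
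\end{definition}

Being a path is absolute between models which contain $d$ and have the same $H(\nu^+)$.

\begin{definition}
A \emph{$\nu$-system} is a set $S$ together with operations $t\mapsto t[i]$ on $S$, for $i<\nu^+$, and \emph{labels} $\ell(t)\subseteq\nu^+\times\nu^+$, for $t\in S$. We require that $t[0]=t$ and that each set $S_t=\{t[i]\mid i<\nu^+\}$ is closed under the operations. For $X\subseteq S\times\nu^+$ and $t\in S$, put
\begin{align*}
b_t(X)={}&\{(0,i,j)\mid (t[i],j)\in X\}\cup\{(1,i,j,k)\mid t[i][j]=t[k]\}\\
&\cup\{(2,i,j,k)\mid (j,k)\in\ell(t[i])\}.
\end{align*}
\end{definition}

So $b_t(X)$ describes the system $S_t$ and the part of $X$ lying over it, and $\row(b_t(X))=\{j\mid(t,j)\in X\}$.

It is convenient to have a canonical copy of $S_t$. Identify each $s\in S_t$ with the least $i$ such that $t[i]=s$. This gives a system $T(t)$ on a subset of $\nu^+$, in which $0$ corresponds to $t$. We call systems of the form $T(t)$ \emph{cones}. If $T$ is a cone and $X\subseteq T\times\nu^+$, then both $T$ and $X$ can be read off from $b_0(X)$.

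\begin{definition}
Let $S$ be a $\nu$-system. A condition in $\QQ(S)$ is a triple $p=(a_p,\gamma_p,X_p)$ such that
\begin{enumerate}
\item $a_p\subseteq S$ has size at most $\nu$, $\gamma_p<\nu^+$, and $X_p\subseteq a_p\times\gamma_p$,
\item $t[i]\in a_p$ whenever $t\in a_p$ and $i<\gamma_p$, and
\item for every $t\in S$, the set $b_t(X_p)$ is caught nowhere.
\end{enumerate}
A set $X$ \emph{agrees with} $p$ if $X\cap(a_p\times\gamma_p)=X_p$. We put $q\leq p$ if $a_q\supseteq a_p$, $\gamma_q\geq\gamma_p$ and $X_q$ agrees with $p$.
\end{definition}

Any condition can be extended by enlarging $a_p$ and $\gamma_p$, closing off to satisfy (2), and leaving $X_p$ unchanged. Hence a generic filter $g$ consists exactly of the conditions with which $X_g=\bigcup_{p\in g}X_p$ agrees. Let $B_t=b_t(X_g)$. Let $g_t$ be the set of conditions in $\QQ(T(t))$ with which $\{(i,j)\mid i\in T(t),\ (t[i],j)\in X_g\}$ agrees.

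\begin{proposition}\label{prop:paths}
Let $S$ be a $\nu$-system and let $g\subseteq\QQ(S)$ be generic.
\begin{enumerate}
\item $\QQ(S)$ is $\nu$-closed, has the $\nu^{++}$-chain condition, and adds no $\nu$-sequences.
\item The sets $B_t$, $t\in S$, are distinct paths, and $V[g]$ contains no other path.
\item Each $g_t$ is generic for $\QQ(T(t))$ over $V$, and the paths in $V[g_t]$ are exactly the $B_s$ with $s\in S_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two observations repeatedly. First, if $X\subseteq a\times\gamma$ and $b_t(X)$ is caught at $\delta$, then $t\in a$ and $\delta\leq\gamma$, because its row is unbounded in $\delta$. Second, if $X$ agrees with a condition $p$ and $t\in a_p$, then
\begin{equation}\label{eq:local}
b_t(X)\cap\gamma_p^{<\omega}=b_t(X_p)\cap\gamma_p^{<\omega},
\end{equation}
so that $b_t(X)$ is not caught at any $\delta\leq\gamma_p$.

Let $(a,\gamma,X)$ be the coordinatewise union of a decreasing sequence of conditions $p_\xi$. By the two observations, $b_t(X)$ can be caught at $\delta$ only if $t\in a$ and $\delta=\gamma>\gamma_{p_\xi}$ for all $\xi$. As $\cf(\delta)=\nu$, this cannot happen for a sequence of length less than $\nu$. So $\QQ(S)$ is $\nu$-closed.

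By the $\Delta$-system lemma and $2^\nu=\nu^+$, among any $\nu^{++}$ conditions there are two, $p$ and $q$, such that $\gamma_p=\gamma_q$ and $X_p,X_q$ coincide over $a_p\cap a_q$. Their union is a condition by the two observations. This proves the chain condition.

Similarly, if $t\in a_p$, then $p$ has an extension $q$ with $\gamma_q=\gamma_p+1$ and $X_q=X_p\cup\{(t,\gamma_p)\}$. By density, the rows of the $B_t$ are unbounded in $\nu^+$ and pairwise distinct. By \eqref{eq:local}, no $B_t$ is caught anywhere.

We come to the main point. Suppose that $p$ forces $\dot B$ to be a subset of $((\nu^+)^V)^{<\omega}$ different from every $\dot B_t$. Let $x$ be a $\nu$-sequence of dense open sets. Apply Lemma \ref{lem:guess} with the parameter $(S,x)$ to obtain $N$, $\delta$ and $(p_\xi\mid\xi<\nu)$. Let $q=(a,\gamma,X)$ be the union of the $p_\xi$. Then $a=S\cap N$ and $\gamma=\delta$.

To see that $q$ is a condition, it suffices to show that $b_t(X)\cap\delta^{<\omega}\neq d^*_\delta$ for every $t\in a$. Since $p\Vdash\dot B\neq\dot B_t$, densely many $r\leq p$ have the following property: $t\in a_r$, and for some $u\in\gamma_r^{<\omega}$, the condition $r$ decides $\check u\in\dot B$ oppositely to the truth value of $u\in b_t(X_r)$. The set of such $r$ is open by \eqref{eq:local}, and it belongs to $N$. So it contains some $p_\xi$. The corresponding $u\in\delta^{<\omega}$ belongs to exactly one of $d^*_\delta$ and $b_t(X)$, as required.

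Thus $q$ is a condition. It lies in every dense open set listed by $x$, and it forces $\dot B\cap\delta^{<\omega}=d^*_\delta$. Taking $\dot B$ to name the empty set, we conclude that $\QQ(S)$ adds no $\nu$-sequences, which completes (1). If $p$ also forces $\row(\dot B)$ to be unbounded, then by genericity over $N$ the condition $q$ forces $\row(\dot B)\cap\delta$ to be unbounded in $\delta$. So $q$ forces that $\dot B$ is caught at $\delta$. This proves (2).

For (3), it is enough to show that restriction to $S_t$ is a projection from $\QQ(S)$ to $\QQ(S_t)$, since (2) can then be applied to $S_t$. Restriction sends conditions to conditions, because for $s\in S_t$ the set $b_s(X)$ depends only on the part of $X$ over $S_t$. Let $q\in\QQ(S_t)$ extend the restriction of $p\in\QQ(S)$. Put $X=X_p\cup X_q$, and let $a$ be the closure of $a_p\cup a_q$ under the operations with index below $\gamma_q$. Then $X$ agrees with both $p$ and $q$. For $s\in S_t$ we have $b_s(X)=b_s(X_q)$, which is caught nowhere. For $s\notin S_t$, the row of $b_s(X)$ is that of $b_s(X_p)$. So $b_s(X)$ could be caught at $\delta$ only if $s\in a_p$ and $\delta\leq\gamma_p$, which \eqref{eq:local} excludes. Hence $(a,\gamma_q,X)$ is a condition below $p$ whose restriction extends $q$.
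\end{proof}

\section{Realizing well-founded orders as the Mitchell order}\label{sec:main}

This section contains the proofs of Theorems \ref{thm:global} and \ref{thm:local}. Let us first explain why the linearity of $\MO(\kappa)$ in the ground model is no obstacle. After a suitable iteration, a normal measure $W$ will be determined by two pieces of data: the measure $U_\alpha$ it extends, and the generic used by $j_W(G)$ at stage $\kappa$. The first pieces are linearly ordered, but the second need not be. We arrange that the second piece must be one of the filters $g_t$ from Section \ref{sec:paths}. The ultrapower attached to $t$ then contains $g_s$ only for $s\in S_t$. To keep the iteration independent of $S$, each stage chooses its cone generically. The labels serve to tie each $g_t$ to a single $U_\alpha$.

Assume GCH. Fix bijections $v_\nu\colon\nu^+\to H(\nu^+)$ for all inaccessible $\nu$ under consideration. If $\nu$ carries exactly one normal measure $U$ of rank $0$, let $w_\nu=[\beta\mapsto v_\beta]_U$. Otherwise let $w_\nu=v_\nu$. In both cases $w_\nu$ is a bijection from $\nu^+$ to $H(\nu^+)$. If $\MO(\kappa)$ is linear, then
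\begin{equation}\label{eq:w}
[\nu\mapsto w_\nu]_{U_\alpha}=w_\kappa\quad\text{for every }\alpha<o(\kappa).
\end{equation}
For $\alpha=0$ this holds because $\kappa$ is not measurable in $M_0$. For $\alpha>0$ it holds by Fact \ref{fact}, since $U_0$ is the only normal measure of rank $0$ on $\kappa$ in $M_\alpha$.

We define a suitable iteration by specifying $\QQ_\nu$ for Mahlo $\nu$. By Lemmas \ref{lem:small} and \ref{lem:diamond}, Section \ref{sec:paths} applies in $V[G_\nu]$ with $d=d(w_\nu,G_\nu)$. We say that a label is a \emph{well-ordering} if it is a reflexive well-ordering of a subset of $\nu^+$. A cone $T\in V[G_\nu]$ is \emph{admissible} if either
\begin{itemize}
\item $o^V(\nu)<\nu^{++}$ and $\ell(0)$ is a well-ordering of type $o^V(\nu)$, or
\item $o^V(\nu)=\nu^{++}$ and $\ell(0)$ is not a well-ordering.
\end{itemize}
Let $\QQ_\nu$ be the lottery sum of the forcings $\QQ(T)$ for admissible $T$. Its nontrivial conditions are the pairs $(T,p)$ with $p\in\QQ(T)$, and $(T',p')\leq(T,p)$ means that $T'=T$ and $p'\leq p$. This forcing is $\nu$-closed and has hereditary size at most $\nu^{++}$. A generic for it consists of a cone $T$ and a generic $h\subseteq\QQ(T)$. We write $B^\nu$ for the path $b_0(X_h)$.

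\begin{lemma}\label{lem:preserve}
Each $\PP_\alpha$ preserves cofinalities and GCH.
\end{lemma}

\begin{proof}
Let $\mu$ be regular in $V$. We show that in the extension the range of every $\mu$-sequence of ordinals is covered by a ground model set of size $\mu$, and that $2^\mu=\mu^+$. Lengthening the iteration if necessary, assume $\alpha>\mu$. By Lemma \ref{lem:tail}(3), all these sequences lie in $V[G_{\mu+1}]$.

If $\mu$ is inaccessible, they lie in $V[G_\mu]$, since $\QQ_\mu$ is atomic or Proposition \ref{prop:paths}(1) applies. Now use Lemma \ref{lem:small}. Otherwise the supremum $\lambda$ of the inaccessibles below $\mu$ is less than $\mu$, and $V[G_{\mu+1}]=V[G_{\lambda+1}]$. This model is obtained by two successive forcings of size at most $\mu$, since $|\PP_\lambda|\leq\lambda^+$ and $|\QQ(T)|\leq\lambda^+$ for each cone $T$ at $\lambda$. Both assertions follow.

The covering property implies that cofinalities are preserved. A singular cardinal $\mu$ remains a strong limit, and covering at $\cf(\mu)$ gives $2^\mu=\mu^{\cf(\mu)}\leq\mu^+\cdot2^{\cf(\mu)}=\mu^+$.
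\end{proof}

The next proposition computes the Mitchell order. In it, $o(\kappa)$, $U_\alpha$ and $M_\alpha$ refer to $V$.

\begin{proposition}\label{prop:main}
Let $\kappa$ be measurable with $\MO(\kappa)$ linear, and let $G\subseteq\PP_\kappa$ be generic. Let $S\in V[G]$ be a $\kappa$-system such that for all $t\in S$,
\begin{enumerate}
\item $\ell(t)$ is a well-ordering, of type $\rho(t)$ say,
\item $\rho(s)<\rho(t)$ for all $s\in S_t\setminus\{t\}$, and
\item if $\rho(t)<o(\kappa)$, then $T(t)\in M_{\rho(t)}[G]$.
\end{enumerate}
Let $S^-=\{t\in S\mid\rho(t)<o(\kappa)\}$, and let $g\subseteq\QQ(S)$ be generic over $V[G]$. Then the normal measures on $\kappa$ in $V[G][g]$ can be listed without repetition as $(W_t\mid t\in S^-)$, so that $W_s\mo W_t$ if and only if $s\in S_t\setminus\{t\}$.
\end{proposition}

\begin{proof}
Write $\PP=\PP_\kappa$ and $V'=V[G][g]$. For each $\alpha<o(\kappa)$, the first $\kappa$ stages of $j_\alpha(\PP)$ form $\PP$. The models $M_\alpha[G]$, $V[G]$ and $V'$ have the same $H(\kappa^+)$, by Lemma \ref{lem:small} and Proposition \ref{prop:paths}(1). By \eqref{eq:w}, the diamond sequence used at stage $\kappa$ of $j_\alpha(\PP)$ is $d=d(w_\kappa,G)$, the same one that defines $\QQ(S)$. In particular, $M_\alpha[G]$ computes $\QQ(T)$ correctly for each of its cones $T$.

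Let $t\in S^-$ and $\alpha=\rho(t)$. By (1) and (3), and since $o(\kappa)^{M_\alpha}=\alpha$, the cone $T(t)$ is admissible in $M_\alpha[G]$. By Proposition \ref{prop:paths}(3), $g_t$ is generic over $V[G]$, hence over $M_\alpha[G]$. So $G$, $T(t)$ and $g_t$ determine a filter $K_t\subseteq j_\alpha(\PP)_{\kappa+1}$ which is generic over $M_\alpha$. For $f\colon\kappa\to V_\kappa$ in $V$, let
\[
Y_f=\{\xi<\kappa\mid f(\xi)\in G_{\xi+1}\}.
\]

\begin{claim}\label{cl:exist}
Let $t\in S^-$ and $\alpha=\rho(t)$. The sets $A\cap Y_f$, where $A\in U_\alpha$ and $[f]_{U_\alpha}\in K_t$, generate a normal measure $W_t$ in $V'$. Moreover,
\begin{enumerate}[(a)]
\item $[\nu\mapsto B^\nu]_{W_t}=B_t$, and
\item $M_\alpha[G][g_t]\subseteq M_{W_t}$, and these models have the same subsets of $\kappa^+$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $j=j_\alpha$. Let $H$ be the upward closure in $j(\PP)$ of
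\[
\{r\cup j(q)^{>\kappa}\mid r\in K_t,\ q\in G\}.
\]
For $q\in G$, the domain of $q$ is nonstationary, so $j(q)\res(\kappa+1)=q\in K_t$. It follows that $H$ is a filter containing $j[G]$. Let $D=[\xi\mapsto D_\xi]_{U_\alpha}$ be dense open in $j(\PP)$, where we may assume each $D_\xi$ to be dense open in $\PP$. By \eqref{eq:club}, some $q\in G$ reduces $D_\xi$ to $\xi$ for club many $\xi$. Then $j(q)$ reduces $D$ to $\kappa$, so $r\cup j(q)^{>\kappa}\in D$ for some $r\in K_t$. Thus $H$ is generic over $M_\alpha$, and in $V'$ the embedding $j$ lifts to $j^*\colon V[G]\to M_\alpha[H]$.

Let $W_t=\{Z\subseteq\kappa\mid\kappa\in j^*(Z)\}$. Since $V[G]$ is closed under $\kappa$-sequences in $V'$, this is a normal measure in $V'$. It contains the stated sets $A\cap Y_f$. Conversely, let $Z=\dot Z^G\in W_t$. Some condition $[f]_{U_\alpha}\cup j(q)^{>\kappa}$, with $[f]_{U_\alpha}\in K_t$ and $q\in G$, forces $\kappa\in j(\dot Z)$. By \L o\'s's theorem,
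\[
A=\{\xi<\kappa\mid f(\xi)\in\PP_{\xi+1}\text{ and }f(\xi)\cup q^{>\xi}\Vdash\xi\in\dot Z\}
\]
belongs to $U_\alpha$, and $A\cap Y_f\subseteq Z$.

Every element of $M_\alpha[H]$ has the form $j^*(F)(\kappa)$ with $F\in V[G]$, and $V'$ has no new functions from $\kappa$ to $V[G]$. Hence $j_{W_t}\res V[G]=j^*$. This gives (a) and the inclusion in (b). As $V'$ and $V[G]$ have the same $V_\kappa$, every subset of $\kappa^+$ in $M_{W_t}$ lies in $M_\alpha[H]$. By Lemma \ref{lem:tail}(3) in $M_\alpha$, it lies in $M_\alpha[K_t]=M_\alpha[G][g_t]$.
\end{proof}

By (a), the measures $W_t$ are distinct.

\begin{claim}\label{cl:all}
Every normal measure $W$ on $\kappa$ in $V'$ equals $W_t$ for some $t\in S^-$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:tail}(3) with $\eta=0$ and the closure of $\QQ(S)$, Theorem \ref{thm:gap} applies to $V\subseteq V'$. So $W\cap V=U_\alpha$ for some $\alpha<o(\kappa)$, and $j_W$ maps $V$ elementarily into some $N\subseteq V$. Let $k\colon M_\alpha\to N$ be the factor embedding, given by $k([f]_{U_\alpha})=j_W(f)(\kappa)$.

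The map $k$ fixes every subset of $\kappa$, hence every element of $H(\kappa^+)^V$. As $N\subseteq V$, we get $H(\kappa^+)^N=H(\kappa^+)^V$. Therefore $k$ also fixes each subset of $H(\kappa^+)^V$ in $M_\alpha$. In particular, the first $\kappa$ stages of $j_W(\PP)$ form $k(\PP)=\PP$. The generic induced on them by $j_W(G)$ is $G$, because $j_W(q)\res\kappa=q$ for $q\in G$. So $k$ lifts to $k\colon M_\alpha[G]\to N[G]$. By the same reasoning, the lifted map fixes each subset of $H(\kappa^+)^{V[G]}$ in $M_\alpha[G]$. Thus the diamond sequence used at stage $\kappa$ of $j_W(\PP)$ is $k(d)=d$.

At that stage, $j_W(G)$ selects a cone $T$ which is admissible in $N[G]$, and a filter $h\subseteq\QQ(T)$ which is generic over $N[G]$. The set $b_0(X_h)$ is a path in $N[G][h]$, hence in $V'$. By Proposition \ref{prop:paths}(2), it equals $B_t$ for some $t\in S$. Since the cone and the filter can be recovered from the path, $T=T(t)$ and $h=g_t$.

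The label of $0$ in $T$ is therefore a well-ordering of type $\rho(t)$. By admissibility,
\[
k(\alpha)=o(\kappa)^N=\rho(t)<(\kappa^{++})^N.
\]
By elementarity, $\alpha<(\kappa^{++})^{M_\alpha}$. So $M_\alpha$ contains a well-ordering of a subset of $\kappa^+$ of type $\alpha$. This well-ordering is fixed by $k$, whence $\alpha=k(\alpha)=\rho(t)$ and $t\in S^-$.

By (3), $T\in M_\alpha[G]$. So $k$ fixes $T$, as well as every condition in $\QQ(T)$. It follows that $k$ maps $K_t$ into $j_W(G)_{\kappa+1}$. In other words, $Y_f\in W$ whenever $[f]_{U_\alpha}\in K_t$. Thus $W$ contains the generators of $W_t$, and $W=W_t$.
\end{proof}

\begin{claim}
For $s,t\in S^-$, we have $W_s\mo W_t$ if and only if $s\in S_t\setminus\{t\}$.
\end{claim}

\begin{proof}
Let $\alpha=\rho(t)$ and $\beta=\rho(s)$. Suppose that $W_s\mo W_t$, so that $s\neq t$. By Claim \ref{cl:exist}(a) and Fact \ref{fact}(2) in $V'$, we have $B_s\in M_{W_t}$. By Claim \ref{cl:exist}(b), $B_s\in M_\alpha[G][g_t]\subseteq V[G][g_t]$. Proposition \ref{prop:paths}(3) now gives $s\in S_t$.

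Conversely, let $s\in S_t\setminus\{t\}$. Then $\beta<\alpha$ by (2). So $M_\alpha$ contains $U_\beta$, the poset $j_\beta(\PP)_{\kappa+1}$, and the map $f\mapsto[f]_{U_\beta}$ on ground model functions $f\colon\kappa\to V_\kappa$. Moreover, $T(s)$ and $g_s$ can be computed from $T(t)$, $g_t$ and an index $i$ with $t[i]=s$. Hence $M_\alpha[G][g_t]$ contains $K_s$, and with it the family of generators of $W_s$. The model $M_{W_t}$ contains this family and all subsets of $\kappa$ in $V'$. So it contains $W_s$.
\end{proof}

The three claims establish the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $G\subseteq\PP_\kappa$ be generic. By Lemma \ref{lem:preserve}, cofinalities and GCH are preserved. Working in $V[G]$, we turn the given order $S$ into a $\kappa$-system which satisfies the hypotheses of Proposition \ref{prop:main}, with $S_t=\{s\mid s\leq t\}$ and $S^-=S$.

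In case (a), let $(t[i]\mid i<\kappa)$ list $\{s\mid s\leq t\}$, possibly with repetitions, starting with $t$. For $i\geq\kappa$ put $t[i]=t$. Let $\rho(t)$ be the rank of $t$ in $S$. Then $\rho(t)<\min(o^V(\kappa),\kappa^+)$, and we let $\ell(t)$ be a well-ordering of a subset of $\kappa$ of type $\rho(t)$. The cone $T(t)$ is determined by an element of $H(\kappa^+)^{V[G]}$, so it belongs to every $M_\alpha[G]$.

In case (b), we have $o^V(\kappa)=\kappa^{++}$, because each $M_\alpha$ contains only $\kappa^+$ many subsets of $\kappa^+$. Let $(t[i]\mid i<\kappa^+)$ list $\{s\mid s\leq t\}$, starting with $t$. We define $\rho(t)<\kappa^{++}$ and $\ell(t)$ by recursion on $S$. Suppose this has been done below $t$. Then $T(t)$ is known except for the label of $0$, and the known part is coded by a set $x\subseteq\kappa^+$. The set $x$ has a name which is a subset of $H(\kappa^+)^V$. By way of $w_\kappa$, which belongs to every $M_\alpha$, this name is coded by a subset of $\kappa^+$ in $V$. The local capturing property and Fact \ref{fact}(2) show that $x\in M_\alpha[G]$ for all sufficiently large $\alpha<\kappa^{++}$.

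Let $\rho(t)$ be such an $\alpha$ which is a successor ordinal and exceeds $\rho(s)$ for all $s<t$. We have $\alpha=o(\kappa)^{M_\alpha}\leq(\kappa^{++})^{M_\alpha}$, and the inequality is strict since $\alpha$ is a successor. So we can choose a well-ordering $\ell(t)\in M_\alpha$ of type $\alpha$ on a subset of $\kappa^+$. Then $T(t)\in M_\alpha[G]$, as required.

In either case, Proposition \ref{prop:main} shows that $\QQ(S)$ forces $\MO(\kappa)\cong S$. By Proposition \ref{prop:paths}(1), it adds no $\kappa$-sequences and preserves cofinalities. If $|S|\leq\kappa^{++}$, then $\QQ(S)$ has size at most $\kappa^{++}$ and the $\kappa^{++}$-chain condition, so counting nice names shows that it preserves GCH.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Statement (2), applied to ordinals, implies (1). For the converse, by Theorem \ref{thm:mitchell} we may assume (1) together with GCH, the linearity of every $\MO(\kappa)$, and a definable well-ordering of $V$. Use the latter to choose the $v_\nu$, and force with the class $\bigcup_{\alpha}\PP_\alpha$. By Lemma \ref{lem:tail}(3), whose proof applies to this union as well, the iteration is progressively closed. Hence it preserves ZFC, and every set in the extension belongs to some $V[G_\eta]$ (see \cite{Rei07}). By Lemma \ref{lem:preserve} it preserves cofinalities and GCH.

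Let $p$ be a condition and let $\dot S$ be a $\PP_\eta$-name for a well-founded order. Fix an infinite cardinal $\beta$ which is forced to bound its size and its rank. By (1), and since $o(\mu)\leq\mu^{++}$, there are arbitrarily large $\mu>\beta$ with $o(\mu)>\beta$. The measure of rank $\beta$ on such a $\mu$ concentrates on cardinals $\kappa$ with $o(\kappa)=\beta$. Fix such a $\kappa$ above $\eta$, $\beta$ and $\sup(\dom(p))$.

In $V[G_\kappa]$, add a largest element $\infty$ to $S$. Turn $S\cup\{\infty\}$ into a $\kappa$-system as in case (a) above, but with $\rho(\infty)=\beta$. The hypotheses of Proposition \ref{prop:main} hold, the elements $t$ with $\rho(t)<o^V(\kappa)$ are exactly those of $S$, and the cone $T(\infty)$ is admissible. Extend $p$ so that it selects this cone at stage $\kappa$. By Proposition \ref{prop:main}, the resulting condition forces $\MO(\kappa)\cong S$ in $V[G_{\kappa+1}]$. The rest of the iteration does not change $V_{\kappa+2}$, so it does not change $\MO(\kappa)$. By density, (2) holds in the final model.
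\end{proof}

\section{A lower bound for orders of size $\kappa^+$}\label{sec:lower}

The ultrapower by $W$ knows the isomorphism type of the order below $W$. An order of size $\kappa^+$ can encode a measure, and this explains the difference between the two cases of Theorem \ref{thm:local}.

Suppose that no inner model has a cardinal $\mu$ with $o(\mu)=\mu^{++}$, and let $K$ be Mitchell's core model. We use the following facts, which hold in $V$ and in all its set generic extensions \cite{Mit84,Mit10}.
\begin{enumerate}[(K1)]
\item $K$ is unchanged by set forcing. It satisfies GCH, and its Mitchell order is linear at every cardinal.
\item If $W$ is a normal measure, then $j_W\res K\colon K\to K^{M_W}$ is an iterated ultrapower of $K$ by normal measures, with increasing critical points.
\item Every countably complete, weakly amenable, normal $K$-ultrafilter belongs to $K$.
\end{enumerate}

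\begin{proof}[Proof of Theorem \ref{thm:lower}]
In $K$ we have $o(\kappa)<\kappa^{++}$. By (K1), there is an infinite transitive set $A$ of size at most $\kappa^+$ which has all of $K$'s normal measures on $\kappa$ among its elements. Define an order $S$ as follows. For each $x\in A$ it has a minimal element $x^0$, and an element $x^1$ whose only predecessor is $x^0$. For each pair $x\in y$ in $A$ it has an element whose predecessors are $x^0$, $y^0$ and $y^1$. Finally, it has a largest element $\infty$. Then $S$ has rank $4$ and size at most $\kappa^+$. For distinct $x,y\in A$, we have $x\in y$ exactly when some element of rank $2$ lies above both $x^0$ and $y^1$. So a copy of $(A,\in)$ is definable in $S\setminus\{\infty\}$.

Suppose that $\MO(\kappa)\cong S$ in a set generic extension, and let $W$ correspond to $\infty$. By Fact \ref{fact}(3), $M_W$ contains a copy of $S\setminus\{\infty\}$, hence a copy of $(A,\in)$. Taking the transitive collapse, we get $A\in M_W$.

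Let $U\in K$ be the first measure used in the iteration from (K2), and let $K'=K^{M_W}$. Then $U$ is a normal measure on $\kappa$ in $K$, and the rest of the iteration does not change $V_{\kappa+2}^{\Ult(K,U)}$ or move $\kappa$. Therefore $U=W\cap K$, the models $K$ and $K'$ have the same subsets of $\kappa$, and $U\notin K'$. On the other hand, $U\in A\subseteq M_W$, and in $M_W$ it is a countably complete, weakly amenable, normal $K'$-ultrafilter. By (K3) in $M_W$, we have $U\in K'$. This is a contradiction.
\end{proof}

Together with Theorem \ref{thm:local}(b), this shows that $o(\kappa)=\kappa^{++}$ is the exact consistency strength of having a cardinal $\kappa$ at which each well-founded order of size at most $\kappa^+$ can be realized by set forcing.

\section{Questions}

By Fact \ref{fact}(1), a normal measure with more than $\kappa^+$ predecessors requires $2^\kappa>\kappa^+$. Our iteration does not increase $2^\kappa$, so the following remains.

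\begin{question}
Let $\kappa$ be a strong cardinal in a canonical inner model. Is every well-founded order isomorphic to $\MO(\kappa)$ in some cardinal preserving generic extension?
\end{question}

One may also ask for a classification beyond normal measures on $\kappa$.

\begin{question}
Let $\lambda>\kappa$ be regular. Which orders can be isomorphic, under GCH, to the Mitchell order on the set of all normal fine measures on $\mathcal P_\kappa(\lambda)$?
\end{question}

\end{document}
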